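\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\setlist{nosep}
\newtheoremstyle{it}{\medskipamount}{0pt}{\itshape}{}{\scshape}{.\ ---}{ }{\thmnumber{#2}\thmname{ #1}\thmnote{ (#3)}}
\newtheoremstyle{rm}{\medskipamount}{0pt}{}{}{\scshape}{.\ ---}{ }{\thmnumber{#2}\thmnote{ #3}}
\theoremstyle{it}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{rm}
\newtheorem{para}[theorem]{}
\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}\def\CC{\mathbb{C}}
\def\HH{\mathrm{H}}\def\g{\mathfrak{g}}\def\s{\mathfrak{s}}
\def\so{\mathfrak{so}}\def\sll{\mathfrak{sl}}\def\spp{\mathfrak{sp}}\def\gl{\mathfrak{gl}}
\def\GB{\mathrm{G}_{\mathrm{B}}}\def\Glc{\mathrm{G}_{\ell}^{\circ}}\def\Gmot{\mathrm{G}_{\mathrm{mot}}}
\def\cm{\textsc{cm}}\def\tr{\textsc{tr}}
\DeclareMathOperator{\Hdg}{Hdg}\DeclareMathOperator{\Alg}{Alg}
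\DeclareMathOperator{\KS}{KS}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\noindent\textsc{\Large The Hodge, Tate and Mumford--Tate conjectures for products of K3~surfaces and abelian varieties of small dimension}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We begin with the simplest form of our result.
Its terms are explained in \S\ref{conj}, two refinements follow, and \S\ref{outline} describes the proof.

\begin{theorem}\label{main}
Let $K\subset\CC$ be a finitely generated field.
Let $Y$ be a product of any number of K3~surfaces and abelian varieties of dimension $\le3$ over~$K$.
Then the Hodge conjecture, the Tate conjecture and the Mumford--Tate conjecture hold for~$Y$, in all degrees and for all primes~$\ell$.
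\end{theorem}

\begin{para}[The three conjectures]\label{conj}
Three groups act on the cohomology of such a variety~$Y$:
the Mumford--Tate group $\GB(Y)$;
the identity component $\Glc(Y)$ of the Zariski closure of the image of $\Gal(\bar K/K)$;
and the Tannaka group $\Gmot(Y)$ of the homological motive of~$Y_\CC$.
The last group is defined by algebraic cycles, and not by motivated cycles.
The Mumford--Tate conjecture asserts that $\Glc=\GB\otimes\QQ_\ell$.
The Hodge conjecture for all powers of~$Y$ asserts that $\GB=\Gmot$.
The Tate conjecture for all powers of~$Y$ over all finite extensions of~$K$, in which we include semisimplicity, asserts that $\Glc=\Gmot\otimes\QQ_\ell$.
So theorem~\ref{main} says that
\[
\Glc(Y)=\GB(Y)\otimes\QQ_\ell=\Gmot(Y)\otimes\QQ_\ell .
\]
Commelin \cite{Co16} proved the first equality for the motive $\HH^2(A\times X)(1)$, where $A$ is an abelian surface and $X$ a K3~surface.
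\end{para}

Many more abelian varieties may be allowed as factors.

\begin{theorem}\label{general}
Let $Y$ be the product of any number of K3~surfaces and an abelian variety~$A$ over~$K$.
Assume that each simple isogeny factor $B$ of~$A_\CC$ satisfies one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B$ is of \cm~type.
\item $B$ is an isogeny factor of the Kuga--Satake variety of a projective K3~surface.
\item $B$ is of Albert type \textsc{i} or~\textsc{ii}, and its Hodge group is the centraliser of $\End(B)$ in the symplectic group.
\item $\dim B\le5$, and $B$ is not a fourfold for which $\End^0(B)$ is a non-Galois quartic \cm~field.
\end{enumerate}
Then the Hodge conjecture holds for all powers of~$Y$.
If the factors satisfying \textup{(c)} satisfy the Mumford--Tate conjecture, then the Tate and Mumford--Tate conjectures hold for all powers of~$Y$.
In dimension $\le5$ this proviso only concerns fourfolds with Hodge group~$\Sp_8$.
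\end{theorem}

Recall Grothendieck's generalised conjectures \cite{Gr68,Gr69}.
The generalised Hodge conjecture says that a Hodge substructure of $\HH^k(Y_\CC,\QQ)$ of level $\le k-2r$ is supported in codimension~$\ge r$.
For the generalised Tate conjecture, spread $Y$ out over a scheme of finite type over~$\ZZ$ with function field~$K$.
It predicts the same conclusion for a Galois-stable subspace $M\subset\HH^k(Y_{\bar K},\QQ_\ell)$
if, at all closed points of a dense open subset, the eigenvalues of geometric Frobenius on $M(r)$ are algebraic integers.

\begin{theorem}\label{coniveau}
Let $X$ be a K3~surface over~$K$.
Let $Y$ be a product of copies of~$X$, of abelian surfaces with no geometric isogeny factor of \cm~type, and of K3~surfaces whose transcendental Hodge structure has endomorphism algebra~$\QQ$.
Then the generalised Hodge conjecture and the generalised Tate conjecture hold for~$Y$.
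\end{theorem}

\begin{para}[Earlier work]
The Mumford--Tate part of these theorems is not new.
Commelin \cite{Co19}, extending work of Vasiu \cite{Va08} and Lombardo \cite{Lo16}, showed that this conjecture is stable under direct sums of abelian motives.
What we add is the algebraicity of the Hodge and Tate classes.

The closest results are three preprints of OpenAI \cite{OA1,OA2,OA3}.
They prove the Hodge conjecture for \cm~abelian varieties, the Hodge conjecture for products of K3~surfaces, and the algebraicity of the Kuga--Satake correspondence.
Markman's preprint \cite{Ma25} gives the Hodge conjecture for an abelian variety of dimension~$\le5$, but not for products of such varieties.
Products of abelian surfaces were treated by Ram\'on Mar\'{\i} \cite{RM08}.
For other recent cases see \cite{BJ26,FF26,Li26}.

Our theorems depend on the four preprints \cite{OA1,OA2,OA3,Ma25}, in the form stated in theorems~\ref{OA} and~\ref{Markman}.
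We construct no cycles of a new kind.
The problem is to show that the known cycles generate all Hodge classes, including those that link factors of different kinds.
This is not formal: the Hodge conjecture for all powers of $Y_1$ and of~$Y_2$ says nothing about a Hodge class that relates $Y_1$ to~$Y_2$.

One would like theorem~\ref{main} for abelian varieties of every dimension.
That statement contains the Hodge and Mumford--Tate conjectures for all abelian varieties, and we do not prove it.
The first cases that we miss are the two families of fourfolds named in theorem~\ref{general}.
\end{para}

\begin{para}[Outline of the proof]\label{outline}
In section~\ref{groups} we introduce the part $N(Y)$ of the motivic group that acts trivially on all \cm~abelian varieties.
It suffices to prove that $N(Y)$ is the derived group of the Hodge group.
Section~\ref{hodge} collects the Hodge theory that we need.

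The proof then has three steps.
The first (lemma~\ref{K3}) treats products of K3~surfaces.
Every character of their Hodge group is a product of characters that belong to K3~surfaces with complex multiplication; the fields that arise have degree~$\le20$, which is just small enough for such surfaces to exist.
The second (lemma~\ref{KSprod}) adds the Kuga--Satake varieties, where one sign for each factor has to be determined.
The third (lemmas~\ref{shared} and~\ref{small}) shows that each remaining abelian variety either occurs in a Kuga--Satake variety or splits off.
Section~\ref{levels} prepares theorem~\ref{coniveau}, and section~\ref{proofs} concludes.
\end{para}

\begin{para}[Notation and terminology]
Until section~\ref{proofs} all varieties are complex and projective.
The letters $Y$, $Y'$ and $Y_i$ denote products of K3~surfaces and abelian varieties, and $\HH(Y)=\HH^*(Y,\QQ)$.
We write $\Hdg(Y)$ for the Hodge group, $D(Y)$ for its derived group, and $\g(Y)$ for its complexified Lie algebra.
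Elements of algebraic groups are complex points.
A \emph{constituent} of an abelian variety~$B$ is an irreducible summand of the $\g(B)$-module $\HH^1(B)_\CC$.
When several varieties are in play, $\g$ is the Lie algebra attached to their product.
Two varieties \emph{share} a simple ideal of~$\g$ if it acts non-trivially on the cohomology of both.
Two abelian varieties have a common non-zero isogeny factor if and only if they have a common constituent.
\end{para}

\section{Some remarks on algebraic cycles and \cm~abelian varieties}\label{groups}

For a K3~surface~$X$, let $T(X)$ be the transcendental part of $\HH^2(X,\QQ)(1)$.
The Kuga--Satake variety $\KS(X)$ has as its $\HH^1$ the even Clifford algebra $C^+(T(X))$; see \cite{vG00}.
Fix an anisotropic vector $v_0\in T(X)$.
The Kuga--Satake correspondence is the injective morphism of Hodge structures
\[
\kappa\colon T(X)\longrightarrow\End\bigl(\HH^1(\KS(X))\bigr),\qquad\kappa(v)(x)=vxv_0 .
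\]

\begin{theorem}[\cite{OA1,OA2,OA3}]\label{OA}\leavevmode
\begin{enumerate}
\item The rational Hodge conjecture holds for abelian varieties of \cm~type.
\item It holds for all finite products of projective K3~surfaces.
\item For every projective K3~surface~$X$, the map $\kappa$ is induced by a rational algebraic cycle on $X\times\KS(X)^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Ma25}]\label{Markman}
Let $B$ be a polarised abelian sixfold of Weil type for an imaginary quadratic field~$k$.
If the associated hermitian form has discriminant $-1$ in $\QQ^\times/\mathrm{Nm}(k^\times)$, then the Weil classes $\bigwedge^6_k\HH^1(B)$ are algebraic.
\end{theorem}

\begin{para}
The Lefschetz standard conjecture holds for products of surfaces and abelian varieties \cite{Kl68}.
Their homological motives therefore generate a semisimple Tannakian category; see \cite{An04} for this formalism.
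Let $\Alg(Y)\subset\GL(\HH(Y))$ be the subgroup that fixes all algebraic classes on all powers of~$Y$.
It is the kernel of the Tate character of~$\Gmot(Y)$.
It is reductive, and its invariants in $\HH(Y^n)$ are exactly the algebraic classes.
Hence $\Hdg(Y)\subset\Alg(Y)$, with equality if and only if the Hodge conjecture holds for all powers of~$Y$.
The group $\Alg(Y\times Y')$ is a subgroup of $\Alg(Y)\times\Alg(Y')$ with surjective projections, and the same holds for $\Hdg$ and~$D$.

For an abelian variety~$C$ of \cm~type put
\[
N_C(Y)=\{g\in\Alg(Y)\mid(g,1)\in\Alg(Y\times C)\},\qquad N(Y)=\bigcap_CN_C(Y).
\]
The group $N_C(Y)$ decreases when factors are added to~$C$, so it equals $N(Y)$ once $C$ is large enough.
We call $Y$ \emph{admissible} if $N(Y)=D(Y)$.
\end{para}

\begin{lemma}\label{formal}\leavevmode
\begin{enumerate}
\item We have $D(Y)\subset N(Y)$. The group $N(Y\times Y')$ is a subgroup of $N(Y)\times N(Y')$ with surjective projections.
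\item If $Y$ is admissible and $C$ is of \cm~type, then the Hodge conjecture holds for all powers of $Y\times C$.
\item If $Y_1,\dots,Y_s$ are admissible and no two of them share a simple ideal, then their product is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
1. As $\Hdg(C)$ is a torus, $D(Y\times C)=D(Y)\times1$. This gives the inclusion.
The second assertion holds for each~$N_C$, because $\Alg(Y\times Y'\times C)$ maps onto $\Alg(Y\times C)$ and $\Alg(Y'\times C)$.

2. Enlarge $C$ so that $N_C(Y)=N(Y)$.
By theorem~\ref{OA}.1, the group $\Hdg(Y\times C)$ maps onto $\Alg(C)$.
Thus $\Alg(Y\times C)$ is generated by $\Hdg(Y\times C)$ and $N(Y)\times1=D(Y\times C)$.

3. The hypothesis gives $D(\prod Y_i)=\prod D(Y_i)$, and $N(\prod Y_i)\subset\prod N(Y_i)$ by part~1.
\end{proof}

\section{Hodge theory of K3~surfaces and Kuga--Satake varieties}\label{hodge}

\begin{para}\label{twist}
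Let $m\in\g$ be the element that acts on $\HH^{p,q}$ by $(p-q)/2$.
The group $\Aut(\CC)$ acts on~$\g$ through its rational structure, and complex conjugation sends $m$ to~$-m$.
By the definition of the Hodge group, the conjugates $\sigma m$ generate~$\g$.
In particular, \emph{a character of~$\g$ that vanishes on every $\sigma m$ is zero}.

Two irreducible $\g$-modules that are isomorphic over $[\g,\g]$ differ by a character.
So they are isomorphic if every $\sigma m$ has the same largest eigenvalue on both.

The \emph{support} of a simple ideal $\s\subset\g$ is the set of $\sigma\in\Aut(\CC)$ for which the component $(\sigma m)_\s$ is non-zero.
\end{para}

\begin{para}\label{zarhin}
Let $X$ be a K3~surface, and put $T=T(X)$.
We recall the results of Zarhin \cite{Za83}.
The endomorphism algebra $E$ of~$T$ is a field, either totally real (\tr) or \cm.
We embed $E$ in~$\CC$ through its action on $\HH^{2,0}$.
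Let $F\subset E$ be the maximal totally real subfield, and let $n=\dim_ET$.
Decompose $T_\CC=\bigoplus_\lambda T_\lambda$ according to the embeddings $\lambda\colon F\to\CC$.
\begin{itemize}
\item If $E$ is \tr, then $n\ge3$ by \cite{vG08}, and $\Hdg(X)_\CC=\prod_\lambda\SO(T_\lambda)$.
\item If $E$ is \cm, then $T_\lambda=W_\lambda\oplus W_\lambda^\vee$, where $W_\lambda$ is one of the two eigenspaces of~$E$ above~$\lambda$, and $\Hdg(X)_\CC=\prod_\lambda\GL(W_\lambda)$.
\end{itemize}
The element $\sigma m$ has eigenvalues $1,0,\dots,0,-1$ on~$T_\lambda$ for $\lambda=\sigma|_F$, and is zero on the other summands.
So a simple ideal that acts non-trivially on~$T_\lambda$ has support $\{\sigma\mid\sigma|_F=\lambda\}$; this applies to both ideals of~$\so_4$.
The support determines the subfield $F\subset\CC$ and the embedding~$\lambda$.

The group $\Hdg(\KS(X))$ lies in $\mathrm{Spin}(T)$, acts by left multiplication, and covers $\Hdg(X)$.
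Right multiplication by~$v_0$ identifies the even and odd parts of the Clifford algebra $C(T)$, and $C(T)_\CC\cong\bigotimes_\lambda C(T_\lambda)$ as $\g$-modules.
Hence the constituents of $\KS(X)$ are all the products $\bigotimes_\lambda U_\lambda$ in which each $U_\lambda$ is
\begin{itemize}
\item a spin or half-spin representation of $\so(T_\lambda)$, if $E$ is \tr;
\item one of the modules $\bigwedge^jW_\lambda\otimes(\det W_\lambda)^{-1/2}$ with $0\le j\le n$, if $E$ is \cm.
\end{itemize}
We call these $U_\lambda$ the \emph{spinor modules} of $X$ at~$\lambda$.
If $E$ is \cm, then $\KS(X)$ has constituents of dimension~$1$, and hence a non-zero isogeny factor of \cm~type.
\end{para}

\begin{lemma}\label{spinor}
Assume that $E$ is \tr.
Let $\s$ be a simple ideal acting non-trivially on~$T_\lambda$, and let $\sigma$ lie in its support.
\begin{enumerate}
\item An irreducible $\s$-module on which $(\sigma m)_\s$ has exactly two eigenvalues, differing by~$1$, is a spinor module of $X$ at~$\lambda$.
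\item If $X$ shares $\s$ with a K3~surface~$X'$ whose field $E'$ is \cm, then $n'=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. View the module as a representation of $\so(T_\lambda)$, with highest weight $(a_1,a_2,\dots)$.
The extreme eigenvalues of $\sigma m$ are $\pm a_1$.
So $a_1=1/2$, which characterises the spin and half-spin representations.

2. We have $\s\cong\sll_{n'}$, so the only other possibility is $\sll_4\cong\so_6$.
But the eigenvalue~$1$ of $\sigma m$ on~$\s$ has multiplicity~$3$ according to~$X'$, and multiplicity~$4$ according to~$X$.
\end{proof}

A Hodge structure is \emph{of K3~type} if it has weight~$0$ and Hodge numbers $(1,*,1)$.

\begin{lemma}\label{exist}\leavevmode
\begin{enumerate}
\item Every irreducible polarisable Hodge structure of K3~type and of dimension $\le19$ is isomorphic to $T(X)$ for some K3~surface~$X$.
\item For every \cm~field $E\subset\CC$ of degree $\le20$ there is a K3~surface with field~$E$ and $n=1$.
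\end{enumerate}
\end{lemma}
\begin{proof}
1. A rational quadratic space of signature $(2,b)$ with $b\le17$ embeds in the rational K3~lattice, since the codimension is at least~$3$.
Now use the surjectivity of the period map.
The orthogonal complement contains a positive vector, so the surface is projective.

2. Taelman \cite{Ta16} proves that every \cm~field of degree $\le20$ occurs, with $n=1$, as an abstract field.
Its elements are algebraic correspondences by theorem~\ref{OA}.2.
Conjugating the surface by $\sigma\in\Aut(\CC)$ therefore composes the embedding of the field with~$\sigma$, and every embedding occurs.
\end{proof}

\section{Several results on products of K3~surfaces}

Let $X_1,\dots,X_r$ be K3~surfaces.
We use the notation of \S\ref{zarhin} with an index~$i$.

\begin{lemma}\label{K3}
The product $Y=\prod X_i$ is admissible.
\end{lemma}
\begin{proof}
By theorem~\ref{OA}.2 we have $N(Y)\subset\Hdg(Y)$.
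So we must show that each character $\theta$ of $\Hdg(Y)_\CC$ is trivial on~$N(Y)$.
If $E_i$ is \cm, let $\delta_{i,\lambda}\colon\g\to\CC$ be the trace on $W_{i,\lambda}$.

\emph{Step 1: the differential $d\theta$ is an integral linear combination of the characters
\[
\delta_{i,\lambda}\qquad\text{and}\qquad\tfrac12(\delta_{i,\lambda}+\delta_{j,\lambda})\quad\text{with }F_i=F_j\text{ and }n_i=n_j=2. \tag{$*$}
\]}%
For this step we keep one $T_i$ from each isomorphism class of Hodge structures, which does not change the Hodge group.
It acts faithfully on $\bigoplus T_i$.
So the restriction of~$\theta$ to a maximal torus is an integral combination of weights of the $T_{i,\lambda}$ (with $E_i$ \tr) and of the $W_{i,\lambda}$ (with $E_i$ \cm).
Let $a_{i,\lambda}$ be the sum of the coefficients of the weights of~$W_{i,\lambda}$.
Restriction to the centre of~$\g$ gives
\[
d\theta=\sum_{i,\lambda}\frac{a_{i,\lambda}}{n_i}\,\delta_{i,\lambda}.
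\]
We now evaluate $\theta$ on the centre of the simply connected cover $\tilde D$ of $D(Y)_\CC$, where it is trivial.

Suppose that $E_i$ is \cm{} and $n_i\ge3$.
We claim that the ideal $\s=\sll(W_{i,\lambda})$ acts trivially on every other~$T_j$.
If not, $E_j$ is \cm{} by lemma~\ref{spinor}.2, and an eigenspace $W'$ of~$E_j$ is isomorphic to $W_{i,\lambda}$ over $[\g,\g]$.
On both modules more than half of the eigenvalues of each $\sigma m$ are zero.
So the character by which they differ vanishes on every~$\sigma m$, and $W'\cong W_{i,\lambda}$.
Since $T_i$ and~$T_j$ are irreducible, they are isomorphic, which proves the claim.
The centre of the factor $\SL(W_{i,\lambda})$ of~$\tilde D$ now shows that $n_i$ divides $a_{i,\lambda}$.

Next fix $F\subset\CC$ and~$\lambda$.
Let $z\in\tilde D$ be the product of the elements $-1$ of all factors $\SL_2$ with support $\{\sigma\mid\sigma|_F=\lambda\}$.
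It acts trivially on~$T_i$ when $E_i$ is \tr: for $n_i=3$ the representation is adjoint, and for $n_i=4$ the two signs cancel.
It acts by $-1$ on $W_{i,\lambda}$ if $F_i=F$ and $n_i=2$, and trivially on all other spaces~$W$.
Hence the sum of the $a_{i,\lambda}$ over these~$i$ is even.
This completes step~1.

\emph{Step 2: each non-zero character $\eta$ in $(*)$ is the differential of a weight of $T(X')$, for some K3~surface~$X'$ with $n'=1$.}
The conjugates of $\delta_{i,\lambda}$ under $\Aut(\CC)$ are the $\pm\delta_{i,\lambda'}$.
These take the values $\pm1$ on~$m$ if $\lambda'$ is the inclusion, and $0$ otherwise.
The conjugates of $\frac12(\delta_{i,\lambda}+\delta_{j,\lambda})$ are among the $\frac12(\pm\delta_{i,\lambda'}\pm\delta_{j,\lambda'})$.
In both cases the conjugates of~$\eta$ take values in $\{0,\pm1\}$ on~$m$, at most one of them takes the value~$1$, and complex conjugation acts on them by~$-1$.
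As $\eta\ne0$, exactly one conjugate~$\eta_0$ takes the value~$1$.

The number of conjugates is at most $2[F_i:\QQ]$ in the first case and at most $4[F_i:\QQ]$ in the second.
In both cases this is at most $\dim T_i$, which is even and $\le21$.
So the field of definition $E'\subset\CC$ of~$\eta_0$ is a \cm~field of degree~$\le20$.
Take $X'$ as in lemma~\ref{exist}.2, and let $\varepsilon$ be the character of $\g(Y\times X')$ on $\HH^{2,0}(X')$.
Both $(\sigma\varepsilon)(m)$ and $(\sigma\eta_0)(m)$ equal $1$ if $\sigma|_{E'}$ is the identity, $-1$ if it is complex conjugation, and $0$ otherwise.
Thus $\varepsilon=\eta_0$ by \S\ref{twist}, and $\eta$ is a conjugate of~$\varepsilon$.

\emph{Step 3.}
Let $Y'$ be the product of the surfaces~$X'$ from step~2.
On the connected group $\Hdg(Y\times Y')$, the character $\theta$ is a product of weights of the~$T(X')$.
The variety $\KS(X')$ is of \cm~type, so $N(X')$ acts trivially on $T(X')$ by theorem~\ref{OA}.3.
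Hence $\theta$ is trivial on $N(Y\times Y')$, which lies in $\Hdg(Y\times Y')$ by theorem~\ref{OA}.2.
This group maps onto~$N(Y)$.
\end{proof}

\begin{lemma}\label{KSprod}
The product $Y=\prod\bigl(X_i\times\KS(X_i)\bigr)$ is admissible.
\end{lemma}
\begin{proof}
Let $g\in N(Y)$.
By lemma~\ref{K3} we may multiply $g$ by an element of~$D(Y)$ so that it acts trivially on every~$T_i$.
Its action on $C^+(T_i)$ commutes with right multiplications, since these come from $\End^0(\KS(X_i))$.
So it is left multiplication by an element $z_i\in C^+(T_i)_\CC$.
By theorem~\ref{OA}.3 it also commutes with all $\kappa(v)$.
Thus $z_i$ commutes with~$T_i$, and being even it is a scalar.
As $g$ fixes a polarisation, $z_i=\pm1$.

If $E_i$ is \cm, then $z_i=1$, because $\KS(X_i)$ has a factor of \cm~type.
If $\KS(X_i)$ and $\KS(X_j)$ have a common isogeny factor, then $z_i=z_j$.

We claim that $z_i=z_j$ whenever $X_i$ and~$X_j$ share a simple ideal.
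We may assume that $E_i$ is \tr.
Comparing supports gives $F_i=F_j$.
The conjugates of the shared ideal provide, for every~$\lambda$, a shared ideal $\s_\lambda$ acting on $T_{i,\lambda}$ and~$T_{j,\lambda}$.
Choose a spinor module $U_\lambda$ of~$X_i$ on which $\s_\lambda$ acts non-trivially.
The action of~$\g$ on it factors through~$\s_\lambda$.
It is also a spinor module of~$X_j$.
If $E_j$ is \tr, this is lemma~\ref{spinor}.1; otherwise $n_j=2$ by lemma~\ref{spinor}.2, and $U_\lambda\cong W_{j,\lambda}\otimes(\det W_{j,\lambda})^{-1/2}$.
So $\bigotimes U_\lambda$ is a constituent of both Kuga--Satake varieties, and the claim follows.

Join $i$ and~$j$ if $X_i$ and~$X_j$ share a simple ideal, and let $I$ be a connected component of this graph on which $z_i=-1$.
For $i\in I$ the fields $E_i$ are all equal to one totally real field.
Let $x\in\g$ be the sum of the components~$m_\s$, taken over the simple ideals~$\s$ that act non-trivially on some $T_i$ with $i\in I$.
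Then $x$ acts as~$m$ on the factors indexed by~$I$, and as zero on the others.
Hence $\exp(2\pi\sqrt{-1}\,x)\in D(Y)$ acts by $-1$ on $\HH^1(\KS(X_i))$ for $i\in I$.
It acts trivially on the other Kuga--Satake varieties and on all~$T_i$.
The product of these elements over all such~$I$ is~$g$.
\end{proof}

\section{Several results on abelian varieties of small dimension}

\begin{para}
We call a simple abelian variety~$B$ \emph{classical} if it has the following two properties.
\begin{itemize}
\item Every simple ideal of~$\g(B)$ has support $\Aut(\CC)$.
\item On each constituent exactly one simple ideal acts non-trivially. This ideal is $\sll_n$ or $\spp_{2n}$, and it acts through the standard representation or its dual.
\end{itemize}
On a constituent of such a variety, every $\sigma m$ has both eigenvalues $\pm1/2$.
The first part of the next lemma is a familiar argument; compare \cite{MZ99,Lo16}.
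\end{para}

\begin{lemma}\label{shared}
Let $B$ be classical.
\begin{enumerate}
\item If $B$ shares a simple ideal with a classical variety~$B'$, then $B$ and $B'$ are isogenous.
\item If $B$ shares a simple ideal with a K3~surface~$X$, then $B$ is an isogeny factor of~$\KS(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\s$ be the ideal, and let $U$ be a constituent of~$B$ on which it acts non-trivially.
We look for a constituent $U'$ of~$B'$, respectively of $\KS(X)$, that is isomorphic to~$U$ over $[\g,\g]$.
Since $\s$ has full support, every $\sigma m$ then has largest eigenvalue $1/2$ on both modules, and $U\cong U'$ by \S\ref{twist}.

In case~1 such a $U'$ exists because $\HH^1(B')$ is self-dual.
In case~2 the support of~$\s$ shows that $F=\QQ$, so the constituents of $\KS(X)$ are the spinor modules.
If $E$ is \tr, apply lemma~\ref{spinor}.1.
If $E$ is \cm, take $j=1$ or $j=n-1$ in \S\ref{zarhin}.
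\end{proof}

\begin{para}\label{list}
Let $B$ be a simple abelian variety of dimension $\le5$ that is not of \cm~type.
By the theorem of Tankeev and Ribet in prime dimension \cite{Ri83} and the classification of Moonen and Zarhin in dimension~$4$ (\cite{MZ95}; see also \cite{MZ99}), one of the following holds.
\begin{enumerate}
\item $B$ satisfies condition (c) of theorem~\ref{general}.
\item $\End^0(B)$ is an imaginary quadratic field~$k$, acting with signature $(2,1)$, $(2,2)$, $(3,1)$, $(3,2)$ or $(4,1)$, and $D(B)$ is the special unitary group of $\HH^1(B)$.
\item $B$ is a fourfold of type~\textsc{iii} or of Mumford type. Then $\g(B)=\sll_2^{\,e}$ with $e=2$ or~$3$, and the only constituent is the tensor product of the $e$ standard representations.
\item $B$ is a fourfold, and $\End^0(B)$ is a quartic \cm~field.
\end{enumerate}
\end{para}

\begin{lemma}\label{small}
A simple abelian variety that satisfies condition \textup{(c)} or \textup{(d)} of theorem~\ref{general} either satisfies \textup{(a)} or \textup{(b)}, or is classical and admissible.
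\end{lemma}
\begin{proof}
We go through the cases of \S\ref{list}; in the first case the dimension is arbitrary.
Put $V=\HH^1(B)$.

\emph{Case 1.}
Over~$\mathbb{R}$ the Hodge group is a product of split symplectic groups, each acting through copies of its standard representation.
So $B$ is classical.
The group $\Alg(B)$ commutes with $\End(B)$ and fixes a polarisation.
Hence $N(B)\subset\Alg(B)\subset\Hdg(B)=D(B)$.

\emph{Case 2.}
Here too $B$ is classical.
Let $(a,b)$ be the signature, and let $C$ be an elliptic curve with \cm{} by~$k$.

If $a\le3$, we use a device of Schoen \cite{Sc98}.
Let $k$ act on the factors of $C^{6-a-b}$ in such a way that $B\times C^{6-a-b}$ has signature $(3,3)$.
There is at least one such factor.
The discriminant of a product polarisation is negative, and rescaling the polarisation on one factor~$C$ multiplies it by any positive integer.
So we can make it~$-1$, and the Weil classes are algebraic by theorem~\ref{Markman}.
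An element $g\in N(B)$ is unitary, and $(g,1)$ acts on the Weil classes by $\det_k(g)$.
Hence $\det_k(g)=1$, and $B$ is admissible.

If $(a,b)=(4,1)$, we use a half twist \cite{vG01}.
For one of the two actions of $k$ on~$C$, the Hodge structure $V\otimes_k\HH^1(C)(1)$ is of K3~type.
It is irreducible of dimension~$10$, so it is $T(X)$ for some~$X$ by lemma~\ref{exist}.1.
This surface shares the ideal $\sll_5$ with~$B$, and $B$ satisfies (b) by lemma~\ref{shared}.2.

\emph{Case 3.}
(For Mumford's fourfolds this is due to Galluzzi \cite{Ga00}.)
Since $m$ has only two eigenvalues on the tensor product, it lies in one factor~$\sll_2$.
Its conjugates generate~$\g(B)$, so $\Aut(\CC)$ permutes the factors transitively.
Thus the Lie algebra of $\Hdg(B)$ is an irreducible Hodge structure of K3~type of dimension~$3e$.
It is $T(X)$ for some~$X$, and the spaces $T_\lambda$ are the factors~$\sll_2$.
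By \S\ref{zarhin} the varieties $B$ and $\KS(X)$ have the same constituent.

\emph{Case 4.}
By assumption $E=\End^0(B)$ is Galois over~$\QQ$.
The constituents are the four eigenspaces~$V_\tau$.
They have dimension~$2$, are pairwise non-isomorphic, and satisfy $V_\tau^\vee\cong V_{\bar\tau}$.
The eigenvalues of $\sigma m$ on~$V_\tau$ are those of $m$ on $V_{\sigma^{-1}\tau}$.
If $m$ were scalar on all~$V_\tau$, they would be reducible.
If $m$ had trace zero on all of them, they would be self-dual.
So we can label the embeddings $\tau_1,\bar\tau_1,\tau_2,\bar\tau_2$ such that $m$ has eigenvalues $\pm1/2$ on~$V_{\tau_1}$ and is $1/2$ on~$V_{\tau_2}$.

Let $C$ be an abelian surface with \cm{} by~$E$ such that $m$ is $1/2$ on $\HH^1(C)_{\tau_1}$ and $-1/2$ on $\HH^1(C)_{\tau_2}$.
Put $T=V\otimes_E\HH^1(C)(1)$, with eigenspaces~$W_\tau$.
Then $m$ has eigenvalues $1,0$ on~$W_{\tau_1}$ and is zero on~$W_{\tau_2}$.
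The $W_\tau$ are irreducible and conjugate, and the eigenvalue~$1$ occurs in only one of them.
Hence $T$ is irreducible of K3~type, with endomorphism field~$E$, and $T\cong T(X)$ for some~$X$.
Put
\[
S=V_{\tau_1}\otimes(\det V_{\tau_1})^{-1/2}\cong W_{\tau_1}\otimes(\det W_{\tau_1})^{-1/2}.
\]
Both modules $S\otimes(\det W_{\tau_2})^{\pm1/2}$ are constituents of~$\KS(X)$.
We show that one of them is~$V_{\tau_1}$.

Let $\rho$ be the automorphism of $\tau_1(E)$ with $\rho\tau_2=\tau_1$, and let $c$ be complex conjugation.
The trace of $\sigma m$ on~$V_{\tau_1}$ is $1$ if $\sigma$ induces~$\rho$, is $-1$ if $\sigma$ induces~$c\rho$, and is $0$ otherwise.
The trace on~$W_{\tau_2}$ is given by the same rule with $\rho^{-1}$ in place of~$\rho$.
As $\rho^2\in\{1,c\}$, the two traces agree up to a sign independent of~$\sigma$.
By \S\ref{twist} we get $\det V_{\tau_1}\cong(\det W_{\tau_2})^{\pm1}$, and $B$ satisfies~(b).
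\end{proof}

\section{Some remarks on the level of a representation}\label{levels}

For an irreducible representation~$U$ of a complexified Hodge group, let $w(U)$ be twice the largest eigenvalue of any $\sigma m$ on~$U$.
An irreducible Hodge structure whose complexification contains~$U$ has level~$w(U)$.
The next lemma is an instance of what Abdulali \cite{Ab97} calls domination.

\begin{lemma}\label{dominate}
Let $X$ be a K3~surface.
Let $P$ be a product of $\KS(X)$, of Kuga--Satake varieties of K3~surfaces with field~$\QQ$, and of varieties satisfying condition~\textup{(c)}.
Then every irreducible representation~$U$ of $\Hdg(P)_\CC$ occurs in $\HH^1(P)_\CC^{\otimes w(U)}$.
\end{lemma}
\begin{proof}
We first record a fact about $\gl_n$ and~$\so_n$.
Let $S$ be the sum of the spinor modules.
\emph{A dominant weight whose coordinates lie in $w/2+\ZZ$ and have absolute value $\le w/2$ is a highest weight of~$S^{\otimes w}$.}
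For $\gl_n$ it is a sum of $w$ highest weights $(\frac12,\dots,\frac12,-\frac12,\dots,-\frac12)$ of~$S$.
For $\so_n$ the module $S\otimes S$ contains all exterior powers of the standard representation.
The weight is a sum of $\lfloor w/2\rfloor$ highest weights of these, and of one highest weight of~$S$ if $w$ is odd.

Now write $P$ up to isogeny as $P_1\times P_2$, as follows.
If $E=\QQ$, take $P_1=0$.
If $E$ is imaginary quadratic and $n=2$, let $P_1$ be the part of $\KS(X)$ with constituents $(\det W)^{\pm1/2}$; the remaining constituent is the standard representation of~$\sll_2$.
In all other cases take $P_1=\KS(X)$.

The Lie algebra $\g(P_2)$ is semisimple, and each simple ideal~$\s$ is of one of two kinds.
\begin{itemize}
\item $\s=\spp_{2n}$, the standard representation is a constituent, and each $(\sigma m)_\s$ is conjugate to $(\frac12,\dots,\frac12)$. This includes all ideals~$\sll_2$.
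\item $\s=\so_n$ with $n\ge5$, all spinor modules are constituents, and each $(\sigma m)_\s$ is conjugate to $(1,0,\dots,0)$.
\end{itemize}
An $\s$-module with highest weight $(a_1,a_2,\dots)$ has $w=\sum a_i$ in the first case and $w=2a_1$ in the second.
In both cases it occurs in $\HH^1(P_2)_\CC^{\otimes w}$.
The largest eigenvalue of $\sigma m$ on it does not depend on~$\sigma$, so $w$ is additive for tensor products with such modules.

The varieties $P_1$ and~$P_2$ share no simple ideal.
If $F\ne\QQ$ this follows from the supports, and otherwise from lemma~\ref{spinor}.2.
Hence $\Hdg(P)=\Hdg(P_1)\times\Hdg(P_2)$, and it remains to treat~$P_1$.
This is clear if $\Hdg(P_1)$ is a torus of dimension~$\le1$.
Otherwise $P_1=\KS(X)$, and $U=\bigotimes U_\lambda$.
The module $U$ occurs in some tensor power of $\HH^1(P_1)_\CC$, so the coordinates of the highest weights of all the $U_\lambda$ are congruent to each other modulo~$\ZZ$.
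By \S\ref{zarhin} their largest absolute value is $w(U)/2$.
Apply the fact above to each~$U_\lambda$, with $w=w(U)$.
\end{proof}

\section{The main theorems: algebraic cycles on products of K3~surfaces and abelian varieties}\label{proofs}

\begin{para}[Proof of theorem~\ref{general}]
First work over~$\CC$.
Let $X_1,\dots,X_r$ be the K3~factors of~$Y$, together with one K3~surface for each simple factor of~$A$ that satisfies~(b).
Put $Y_0=\prod(X_i\times\KS(X_i))$.
Let $B_1,\dots,B_s$ represent the isogeny classes of the simple factors of~$A$ that satisfy neither (a) nor~(b).
The variety $Y_0$ is admissible by lemma~\ref{KSprod}.
The $B_j$ are classical and admissible by lemma~\ref{small}.
By lemma~\ref{shared}, no two of $Y_0,B_1,\dots,B_s$ share a simple ideal.
So lemma~\ref{formal} gives the Hodge conjecture for all powers of $Y_0\times\prod B_j\times C$, for every $C$ of \cm~type.
Up to isogeny, each power of~$Y$ is a direct factor of such a variety.
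This proves the first assertion.

The Mumford--Tate conjecture is insensitive to finitely generated extensions of~$K$.
It holds for a product of varieties with abelian motive if it holds for each factor \cite[theorem~10.3]{Co19}.
K3~surfaces have abelian motives and satisfy the conjecture \cite{An96}.
It then holds for $\KS(X)$ and its factors: we have $\Glc\subset\GB\otimes\QQ_\ell$ for abelian varieties, and $\GB(\KS(X))\to\GB(X)$ is an isogeny.
It also holds for abelian varieties of \cm~type, for simple abelian varieties of dimension $1$, $2$, $3$ or~$5$, and for simple fourfolds with $\End\ne\ZZ$; see \cite[\S2.4]{Lo16} for references.
Fourfolds of Mumford type satisfy (b).
This covers all factors outside~(c), and all factors of dimension $\le5$ except fourfolds with Hodge group~$\Sp_8$.

Under the proviso we therefore have $\Glc(Y)=\GB(Y)\otimes\QQ_\ell=\Gmot(Y)\otimes\QQ_\ell$.
This group is reductive, so the Galois representations are semisimple.
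Tate classes are $\QQ_\ell$-linear combinations of classes of cycles over~$\CC$.
These cycles may be specialised to~$\bar K$, and averaging over their conjugates gives the Tate conjecture over the ground field. \qed
\end{para}

\begin{para}[Proof of theorem~\ref{main}]
All simple factors have dimension~$\le3$, so theorem~\ref{general} applies with no proviso. \qed
\end{para}

\begin{para}[Proof of theorem~\ref{coniveau}]
Let $P$ be the product of $\KS(X)$, the Kuga--Satake varieties of the other K3~factors, and the abelian factors of~$Y_\CC$.
Up to isogeny it is as in lemma~\ref{dominate}, and $\Hdg(P)$ acts on~$\HH(Y)$ through $\Hdg(Y)$.

The passage to supports follows Grothendieck \cite{Gr69}.
Let $M\subset\HH^k(Y_\CC,\QQ)$ be an irreducible Hodge substructure of level $w=k-2r$.
By lemma~\ref{dominate}, a Tate twist of~$M$ is a summand of $\HH^w(Z)$, where $Z$ is a power of~$P$ of dimension $z\ge w$.
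Let $Z'\subset Z$ be a smooth linear section of dimension~$w$.
By the Lefschetz theorems there are, up to Tate twists, surjections of Hodge structures
\[
\HH^w(Z')\longrightarrow\HH^{2z-w}(Z)\longrightarrow M .
\]
The first is the Gysin map.
The second is algebraic, by theorem~\ref{general} for $Y\times Z$.
So the composite is induced by a cycle on $Z'\times Y$ of dimension $\dim Y-r$, and $M$ is supported on the image of this cycle in~$Y$.
This proves the generalised Hodge conjecture.

For the generalised Tate conjecture we may enlarge~$K$ and assume that $X$ is a factor of~$Y$.
By theorem~\ref{main} we may then assume that the Zariski closure of the Galois image is $\GB(Y)\otimes\QQ_\ell$, and that the elements of~$E$ are induced by cycles over~$K$.
Fix an isomorphism $\bar\QQ_\ell\cong\CC$.
Let $M$ satisfy the integrality hypothesis, and let $U\subset M\otimes\CC$ be an irreducible submodule.
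By the generalised Hodge conjecture it suffices to show that $w(U)\le k-2r$.

K3~surfaces and abelian surfaces over a number field acquire ordinary reduction at a set of places of density~$1$ after a finite extension \cite{BZ09,Og82}.
Specialising first to a number field, we find a closed point at which the hypothesis applies and all factors of~$Y$ are ordinary.
Let its residue field have $q$ elements and characteristic $p\ne\ell$.
The semisimple part $t$ of Frobenius lies in a maximal torus of $\GB(Y)_\CC$, and all characters of this torus take algebraic values on~$t$.
A $p$-adic valuation $u$ of~$\bar\QQ$ with $u(q)=1$ thus defines a rational cocharacter $\chi\mapsto u(\chi(t))$.
Subtracting half of the weight cocharacter gives an element $m_u\in\g(Y)$.
By ordinarity, $m_u$ has the same eigenvalues as~$m$ on the cohomology of each factor.

In particular, the eigenvalue~$1$ of $m_u$ on $T(X)_\CC$ occurs in the eigenspace of a single embedding $\tau(u)\colon E\to\CC$.
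By the Lefschetz trace formula, the traces on $T(X)$ of $e\circ t^j$, with $e\in E$ and $j\ge1$, are rational.
So the characteristic polynomials of~$t$ on the eigenspaces are the conjugates of one polynomial over~$E$, and every embedding is of the form~$\tau(u)$.

Given~$\sigma$, choose $u$ with $\tau(u)=\sigma|_E$.
Then $m_u$ and $\sigma m$ are conjugate in $\g(X)$, by \S\ref{zarhin}.
They are also conjugate in the Lie algebra of each other factor, which is either $\so_n$ or a product of symplectic Lie algebras.
The centre of $\g(Y)$ acts faithfully on~$T(X)_\CC$, so they are conjugate in~$\g(Y)$.
The eigenvalues of Frobenius on~$U$ have valuation~$\ge r$.
Hence all eigenvalues of $\sigma m$ on~$U$ are $\ge r-k/2$.
Since $-\sigma m$ is also a conjugate of~$m$, we conclude that $w(U)\le k-2r$. \qed
\end{para}

\begin{thebibliography}{MZ99}\small
\bibitem[Ab97]{Ab97} S.~Abdulali, Abelian varieties and the general Hodge conjecture, Compositio Math. 109 (1997).
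\bibitem[An96]{An96} Y.~Andr\'e, On the Shafarevich and Tate conjectures for hyperk\"ahler varieties, Math. Ann. 305 (1996).
\bibitem[An04]{An04} Y.~Andr\'e, \emph{Une introduction aux motifs}, Soc. Math. France, 2004.
\bibitem[BJ26]{BJ26} M.~Broe and R.~Jiang, The Tate conjecture for abelian fourfolds, arXiv:2611.30237.
\bibitem[BZ09]{BZ09} F.~Bogomolov and Yu.~Zarhin, Ordinary reduction of K3 surfaces, Cent. Eur. J. Math. 7 (2009).
\bibitem[Co16]{Co16} J.~Commelin, The Mumford--Tate conjecture for the product of an abelian surface and a K3 surface, Doc. Math. 21 (2016).
\bibitem[Co19]{Co19} J.~Commelin, The Mumford--Tate conjecture for products of abelian varieties, Algebr. Geom. 6 (2019).
\bibitem[FF26]{FF26} S.~Floccari and L.~Fu, The hyper-Kummer construction, arXiv:2607.07528.
\bibitem[Ga00]{Ga00} F.~Galluzzi, Abelian fourfold of Mumford-type and Kuga--Satake varieties, Indag. Math. 11 (2000).
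\bibitem[vG00]{vG00} B.~van Geemen, Kuga--Satake varieties and the Hodge conjecture, in \emph{The arithmetic and geometry of algebraic cycles}, Kluwer, 2000.
\bibitem[vG01]{vG01} B.~van Geemen, Half twists of Hodge structures of CM-type, J. Math. Soc. Japan 53 (2001).
\bibitem[vG08]{vG08} B.~van Geemen, Real multiplication on K3 surfaces and Kuga--Satake varieties, Michigan Math. J. 56 (2008).
\bibitem[Gr68]{Gr68} A.~Grothendieck, Le groupe de Brauer III, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.
\bibitem[Gr69]{Gr69} A.~Grothendieck, Hodge's general conjecture is false for trivial reasons, Topology 8 (1969).
\bibitem[Kl68]{Kl68} S.~Kleiman, Algebraic cycles and the Weil conjectures, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.
\bibitem[Li26]{Li26} N.~Li, The Tate conjecture for powers of abelian fourfolds and the Hodge conjecture for powers of CM fourfolds, arXiv:2609.27916.
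\bibitem[Lo16]{Lo16} D.~Lombardo, On the $\ell$-adic Galois representations attached to nonsimple abelian varieties, Ann. Inst. Fourier 66 (2016); arXiv:1402.1478.
\bibitem[Ma25]{Ma25} E.~Markman, Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds, arXiv:2502.03415.
\bibitem[MZ95]{MZ95} B.~Moonen and Yu.~Zarhin, Hodge classes and Tate classes on simple abelian fourfolds, Duke Math. J. 77 (1995).
\bibitem[MZ99]{MZ99} B.~Moonen and Yu.~Zarhin, Hodge classes on abelian varieties of low dimension, Math. Ann. 315 (1999).
\bibitem[OA1]{OA1} OpenAI, The rational Hodge conjecture for CM abelian varieties, preprint, 30 September 2026, \texttt{github.com/openai/math}.
\bibitem[OA2]{OA2} OpenAI, The rational Hodge conjecture for products of K3 surfaces, preprint, 4 October 2026, \texttt{github.com/openai/math}.
\bibitem[OA3]{OA3} OpenAI, Algebraicity of Kuga--Satake correspondences for K3 surfaces, preprint, 3 October 2026, \texttt{github.com/openai/math}.
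\bibitem[Og82]{Og82} A.~Ogus, Hodge cycles and crystalline cohomology, in Lecture Notes in Math. 900, Springer, 1982.
\bibitem[Ri83]{Ri83} K.~Ribet, Hodge classes on certain types of abelian varieties, Amer. J. Math. 105 (1983).
\bibitem[RM08]{RM08} J.~J.~Ram\'on Mar\'{\i}, On the Hodge conjecture for products of certain surfaces, Collect. Math. 59 (2008).
\bibitem[Sc98]{Sc98} C.~Schoen, Addendum to: Hodge classes on self-products of a variety with an automorphism, Compositio Math. 114 (1998).
\bibitem[Ta16]{Ta16} L.~Taelman, K3 surfaces over finite fields with given $L$-function, Algebra Number Theory 10 (2016).
\bibitem[Va08]{Va08} A.~Vasiu, Some cases of the Mumford--Tate conjecture and Shimura varieties, Indiana Univ. Math. J. 57 (2008).
\bibitem[Za83]{Za83} Yu.~Zarhin, Hodge groups of K3 surfaces, J. Reine Angew. Math. 341 (1983).
\end{thebibliography}
\end{document}
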